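\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Point Spectrum and Energy Instability]{A Short Proof of Energy Instability for a Floquet Operator with Pure Point Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81Q10 (47B99, 30J05)}

\begin{abstract}
De Oliveira and Simsen found a Floquet operator with a basis of exponentially decaying eigenfunctions and almost ballistic energy growth. A short, self-contained proof of their theorem is given. Both properties are derived from one scalar functional equation.
\end{abstract}
\maketitle

\section{Introduction}

Pure point spectrum does not guarantee dynamical stability. For discrete Schr\"odinger operators it rules out ballistic motion \cite{S0}, but del Rio, Jitomirskaya, Last and Simon \cite[Appendix~2]{dRJLS} showed that it allows motion which is almost ballistic. Their example is a rank one perturbation of an almost Mathieu operator whose frequency is extremely well approximated by rationals (see also \cite{L}). De Oliveira and Prado \cite{dOP} recast the construction as a Baire category argument. Recently Cedzich, Fillman and Vel\'azquez \cite{CFV} carried both the restriction and the example over to unitary operators on $l^2(\Z)$.

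For a time-periodic Hamiltonian the evolution is given by the powers of the Floquet operator $U$. Let $\{\varphi_k\}_{k\ge1}$ be the eigenbasis of the unperturbed energy and let $X\varphi_k=k\varphi_k$. If $\|XU^n\varphi_1\|$ is unbounded in $n$, one speaks of \emph{energy instability}. De Oliveira and Simsen \cite[Theorem~2]{dOS} proved that this can coexist with pure point spectrum in a family $U_\lambda(\beta,\theta)^+$ of band matrices that goes back to \cite{BB,BHJ}.

Their proof takes from \cite{BHJ} the positivity of the Lyapunov exponent and the spectral analysis for rational $\beta$. It also uses Oseledec's theorem, polynomially bounded generalized eigenfunctions, a weak $L^1$ estimate for conjugate functions, the Birman--Krein theorem and an inductive choice of $\beta$. As in \cite{dRJLS}, and later in \cite{CFV}, the dynamical part rests on splitting off from the initial state a piece with bounded spectral density, uniformly in the parameters.

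None of this is needed in the proof given here, which has three ingredients.
\begin{enumerate}
\item A solution of the eigenvalue equation is written as an explicit product of values of one bounded analytic function $f$.
\item For irrational $\beta$, Birkhoff's theorem shows that this product decays exponentially. For rational $\beta$, the equation satisfied by $f$ shows that $f$ is not an inner function.
\item The energy growth is bounded from below, for all $\theta$ and $\lambda$ at once, by the survival probability of the evolution with absorption at $\varphi_1$.
\end{enumerate}

Several of the underlying ideas are known. The equation for $f$ is a self-similar case of the Schur algorithm, and products of Schur iterates are a standard description of Weyl solutions \cite{S1}. The passage from decaying solutions to point spectrum is the argument of Simon and Wolff \cite{SW} (see \cite{C} for unitary operators). Kr\"uger \cite{K} combined spectral averaging with rotational covariance to get point spectrum for closely related CMV matrices. The decay rate we find matches the Lyapunov exponent computed by Cedzich and Werner \cite{CW} for electric quantum walks, whose ballistic motion at rational fields is described in \cite{CRW}. The absorbing evolution, its generating function and its link with inner functions come from the recurrence theory of Gr\"unbaum, Vel\'azquez, Werner and Werner \cite{GVWW}. The counting step in Lemma~\ref{TransportLemma} goes back to Guarneri \cite{G}, and the use of Baire's theorem follows \cite{dOP}. What we add is the resulting proof, in particular the uniform bound of Lemma~\ref{TransportLemma} and the argument for Lemma~\ref{RationalLemma}. No result of these papers is used in it.

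Section~\ref{FloquetSection} describes the operator, constructs the solution and states the theorem. Its spectral part is proved in Section~\ref{SpectrumSection} and its dynamical part in Section~\ref{InstabilitySection}.

\section{The Floquet Operator}\label{FloquetSection}

Let $\{\varphi_k\}_{k\ge1}$ be the canonical basis of $l^2(\N^*)$, and let $P_{\varphi_1}$ be the projection onto $\varphi_1$. Fix $\alpha\in\R$ and $0<r,t<1$ with $r^2+t^2=1$. For $\beta\in\R$ and $\theta,\lambda\in[0,2\pi)$, put $\omega_j=e^{-i(2\pi\beta(2j+1)+2\theta)}$. The operator of \cite{dOS} is
\[
U_\lambda(\beta,\theta)^+=U^+e^{i\lambda P_{\varphi_1}},
\]
where, for $k\ge1$,
\begin{align*}
U^+\varphi_1&=e^{-i\alpha}\omega_0(r\varphi_1+it\varphi_2),\\
U^+\varphi_{2k}&=r\,\omega_{2k-1}(it\varphi_{2k-1}+r\varphi_{2k})+it\,\omega_{2k}(r\varphi_{2k+1}+it\varphi_{2k+2}),\\
U^+\varphi_{2k+1}&=it\,\omega_{2k-1}(it\varphi_{2k-1}+r\varphi_{2k})+r\,\omega_{2k}(r\varphi_{2k+1}+it\varphi_{2k+2}).
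\end{align*}
We write it as a product. Put $q=e^{-4\pi i\beta}$, so that $\omega_j=\omega_0q^j$, and for $\zeta\in\C$ let
\begin{gather*}
S=\begin{pmatrix}r&it\\ it&r\end{pmatrix},\qquad
M=S\oplus S\oplus\cdots,\qquad L_\zeta=\zeta\oplus S\oplus S\oplus\cdots,\\
D=\mathrm{diag}(1,q,q^2,\ldots),\qquad V_\zeta=MDL_\zeta,\qquad \psi=M\varphi_1 .
\end{gather*}
Thus $S$ acts on the coordinates $(k,k+1)$, with $k$ odd in $M$ and $k$ even in $L_\zeta$. The formulas above say that
\begin{equation}\label{Reduction}
U_\lambda(\beta,\theta)^+=\omega_0V_\zeta,\qquad \zeta=e^{i(\lambda-\alpha)}.
\end{equation}
The scalar $\omega_0$ affects neither the eigenfunctions nor the moments, so it suffices to study $V_\zeta$. This band matrix is affine in $\zeta$, is unitary for $|\zeta|=1$, and satisfies $V_\zeta\varphi_1=\zeta\psi$.

Let $\D$ be the open unit disk, $\T$ the unit circle and $m$ the normalized Lebesgue measure on $\T$. Apart from the spectral theorem and Baire's theorem, we use two classical facts.
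\begin{itemize}
\item (Fatou) A bounded analytic function $g(z)=\sum c_nz^n$ on $\D$ has radial limits a.e.\ on $\T$, also denoted by $g$. They satisfy $\int g\,dm=g(0)$ and $\int|g|^2dm=\sum|c_n|^2$.
\item (Birkhoff) If $q\in\T$ is not a root of unity and $g\in L^1(\T)$, then $\frac1k\sum_{j=1}^kg(q^jz)\to\int g\,dm$ for a.e.\ $z\in\T$.
\end{itemize}

\begin{Lemma}\label{SchurLemma}
There is an analytic function $f$ on $\D$, with $|f|\le1$, such that
\begin{equation}\label{Schur}
f(z)=\frac{r-w(qz)}{1-rw(qz)},\qquad\text{where } w(z):=zf(z).
\end{equation}
\end{Lemma}

\begin{proof}
The map $\Phi(x)=(r-x)/(1-rx)$ sends $\D$ to itself. Define $f^{(0)}=0$ and $f^{(n+1)}(z)=\Phi(qzf^{(n)}(qz))$. By induction, $|f^{(n)}|\le1$ and $f^{(n+1)}-f^{(n)}=O(z^n)$ at $0$. So each Taylor coefficient of $f^{(n)}$ is bounded by $1$ and is eventually independent of $n$. Hence $f^{(n)}$ converges locally uniformly, and the limit solves \eqref{Schur}.
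\end{proof}

\begin{Lemma}\label{SolutionLemma}
There is a sequence $u=(u_k)_{k\ge1}$ of bounded analytic functions on $\D$, with $u_1=f$, such that for all $\zeta\in\C$, coordinate by coordinate,
\begin{equation}\label{Solution}
u(z)-zV_\zeta u(z)=(1-\zeta w(z))\,\psi .
\end{equation}
Moreover, for a.e.\ $z\in\T$,
\begin{equation}\label{Product}
|u_k(z)|\le\prod_{j=1}^{k-1}\frac{t}{|1-rw(q^jz)|},\qquad\text{with equality for even }k.
\end{equation}
\end{Lemma}

\begin{proof}
Write $z_k=q^{k-1}z$, $f_k=f(z_k)$, $w_k=z_kf_k$ and $\tau_k=it/(1-rw_{k+1})$. By \eqref{Schur} and $r^2+t^2=1$,
\begin{equation}\label{Scattering}
S\binom{1}{\tau_kw_{k+1}}=\binom{f_k}{\tau_k}.
\end{equation}
Starting from $a_1=1$, define
\[
\begin{array}{llll}
u_k=a_kf_k,\quad& v_k=a_k,& a_{k+1}=a_k\tau_k&\text{for odd }k,\\[2pt]
u_k=a_k,& v_k=a_kw_k,\quad& a_{k+1}=a_k\tau_kz_{k+1}\quad&\text{for even }k.
\end{array}
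\]
These functions are bounded and analytic because $|1-rw|\ge1-r$, and \eqref{Product} is immediate. For odd $k$,
\[
(v_k,v_{k+1})=a_k(1,\tau_kw_{k+1}),\qquad (u_k,u_{k+1})=a_k(f_k,\tau_k),
\]
so \eqref{Scattering} gives $Mv=u$. For even $k$,
\[
(u_k,u_{k+1})=a_k(1,\tau_kw_{k+1}),\qquad (v_k,v_{k+1})=a_k(z_kf_k,z_{k+1}\tau_k),
\]
so \eqref{Scattering} shows that $v$ and $zDL_\zeta u$ agree in every coordinate but the first. There they equal $1$ and $\zeta w(z)$. Thus $v-zDL_\zeta u=(1-\zeta w(z))\varphi_1$, and applying $M$ gives \eqref{Solution}.
\end{proof}

Here is the result to be proved.

\begin{Theorem}\label{MainTheorem}
(i) Let $\beta$ be irrational. For a.e.\ $\lambda$ and every $\theta$, the operator $U_\lambda(\beta,\theta)^+$ has pure point spectrum, and each of its eigenfunctions $\xi$ decays exponentially:
\[
\limsup_{k\to\infty}|\langle\varphi_k,\xi\rangle|^{1/k}=t<1 .
\]
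(ii) Let $F(n)>0$ satisfy $F(n)/n^2\to0$. There is a dense $G_\delta$ set of irrational numbers $\beta$ for which
\[
\limsup_{n\to\infty}\frac{\|X(U_\lambda(\beta,\theta)^+)^n\varphi_1\|^2}{F(n)}=\infty
\qquad\text{for all }\theta,\lambda\in[0,2\pi).
\]
\end{Theorem}

\noindent\textit{Remarks.} 1. This contains \cite[Theorem~2]{dOS}. There, (i) is stated for a.e.\ $\theta$ and $\lambda$ without the rate, and (ii) for one irrational $\beta$, with $F(n)=n^2/\ln(2+n)$ and $\lambda\in[\frac\pi6,\frac\pi2]$.

2. For $\beta$ as in (ii), a.e.\ $\lambda$ and every $\theta$, exponential localization and energy instability hold together.

\section{Pure Point Spectrum}\label{SpectrumSection}

We first check cyclicity, by the same induction as in \cite{dOS}.

\begin{Lemma}\label{CyclicLemma}
For $\zeta\in\T$, the vector $\psi$ is cyclic for $V_\zeta$.
\end{Lemma}

\begin{proof}
The span of $\{V_\zeta^n\psi:n\in\Z\}$ is invariant under $V_\zeta^{\pm1}$ and contains $\varphi_1$. The vector $V_\zeta\varphi_k$ for odd $k$, and the vector $V_\zeta^{-1}\varphi_k$ for even $k$, is a combination of $\varphi_1,\ldots,\varphi_{k+1}$ whose last coefficient has modulus $rt$ (or $t$, if $k=1$). By induction the span contains every $\varphi_k$.
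\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}(i)]
\underline{Step 1}. Decay. The function $\ln|1-rw|$ is the real part of a bounded analytic function vanishing at $0$, so its mean on $\T$ is zero. Since $q$ is not a root of unity, Birkhoff's theorem and \eqref{Product} give
\begin{equation}\label{Decay}
\limsup_{k\to\infty}|u_k(z)|^{1/k}=t
\end{equation}
for a.e.\ $z\in\T$. Let $E\subset\T$ be a Borel set of full measure on which the radial limits of $w$ and of all $u_k$ exist and \eqref{Decay} holds. For $z\in E$, the vector $u(z)$ is a nonzero element of $l^2(\N^*)$ and satisfies \eqref{Solution} for all $\zeta$.

\underline{Step 2}. Averaging. For $\zeta\in\T$, let $\mu_\zeta$ be the spectral measure of $V_\zeta^{-1}$ and $\psi$. For $n\ge1$,
\[
\int y^{-n}\,d\mu_\zeta(y)=\langle\psi,V_\zeta^n\psi\rangle=\zeta\langle\varphi_1,V_\zeta^{n-1}\psi\rangle
\]
is a polynomial in $\zeta$ with no constant term. So the probability measure $\int\mu_\zeta\,dm(\zeta)$ has the same Fourier coefficients as $m$, and therefore equals $m$. In particular $\mu_\zeta(E)=1$ for a.e.\ $\zeta$. Fix such a $\zeta$.

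\underline{Step 3}. The boundary condition. We claim that $c(z):=1-\zeta w(z)$ vanishes for $\mu_\zeta$-a.e.\ $z\in E$. It suffices to show that each of the sets
\[
B_K=\{z\in E:\|u(z)\|\le K|c(z)|\},\qquad K\in\N^*,
\]
is $\mu_\zeta$-null. Suppose that an arc $I$ of length $\ell$ contains a point $z\in B_K$, and let $\Pi$ be the spectral projection of $V_\zeta^{-1}$ for $I$. By \eqref{Solution},
\[
|c(z)|\,\|\Pi\psi\|=\|(1-zV_\zeta)\Pi u(z)\|\le\ell\,\|u(z)\|\le K\ell\,|c(z)| .
\]
Here $c(z)\ne0$ because $u(z)\ne0$, so $\mu_\zeta(I)\le K^2\ell^2$. Cutting $\T$ into $n$ equal arcs, we get $\mu_\zeta(B_K)\le nK^2(2\pi/n)^2$, which tends to $0$.

\underline{Step 4}. Conclusion. The measure $\mu_\zeta$ is carried by $Z=\{z\in E:c(z)=0\}$. For $z\in Z$, equation \eqref{Solution} reads $V_\zeta^{-1}u(z)=zu(z)$. So $Z$ consists of eigenvalues and is countable. By Lemma~\ref{CyclicLemma} the spectrum is pure point, and every eigenvalue of $V_\zeta^{-1}$ is simple and is an atom of $\mu_\zeta$. Hence every eigenfunction is a multiple of some $u(z)$ with $z\in Z$, and it obeys \eqref{Decay}. Part (i) now follows from \eqref{Reduction}.
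\end{proof}

\section{Energy Instability}\label{InstabilitySection}

We compare $V_\zeta$ with the contraction $T:=V_0=V_1(1-P_{\varphi_1})$, which absorbs whatever reaches $\varphi_1$. The expected lifetime of $\psi$ during $N$ steps is
\[
s_N(\beta)=\sum_{n=0}^{N-1}\|T^n\psi\|^2 .
\]
It involves neither $\theta$ nor $\lambda$.

\subsection{A Preliminary Lemma}
Since $V_1$ is unitary and $V_1\varphi_1=\psi$, every vector $x$ satisfies
\begin{equation}\label{Loss}
\|Tx\|^2=\|x\|^2-|\langle\varphi_1,x\rangle|^2,\qquad
\|T^*x\|^2=\|x\|^2-|\langle\psi,x\rangle|^2 .
\end{equation}
For $|\zeta|\le1$ and $z\in\D$, the sequence $g=u/(1-\zeta w)$ solves $g=\psi+zV_\zeta g$, by \eqref{Solution}. Comparing Taylor coefficients, we find
\begin{equation}\label{Generating}
u_k(z)=(1-\zeta w(z))\sum_{n\ge0}\langle\varphi_k,V_\zeta^n\psi\rangle z^n .
\end{equation}
In particular, taking $\zeta=0$, the Taylor coefficients of $u_k$ are $\langle\varphi_k,T^n\psi\rangle$.

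\begin{Lemma}\label{TransportLemma}
For all $\beta\in\R$, $\zeta\in\T$ and $N\ge1$,
\[
\sum_{n=1}^{N}\|XV_\zeta^n\varphi_1\|^2\ge\frac{s_N(\beta)^3}{32}.
\]
\end{Lemma}

\begin{proof}
Put $s=s_N(\beta)$ and $\nu_k=\sum_{n=0}^{N-1}|\langle\varphi_k,T^n\psi\rangle|^2$, so that $\sum_k\nu_k=s$. Telescoping the second identity in \eqref{Loss} gives
\[
\nu_k=\sum_{n=0}^{N-1}|\langle\psi,T^{*n}\varphi_k\rangle|^2=1-\|T^{*N}\varphi_k\|^2\le1 .
\]
So the indices $k\le s/2$ contribute at most $s/2$ to $\sum_k\nu_k$, and therefore
\[
\sum_kk^2\nu_k\ge(s/2)^3 .
\]
Now discard the terms with $n\ge N$ from the series in \eqref{Generating}. This does not change the first $N$ Taylor coefficients of the product. Since $|1-\zeta w|\le2$, Parseval's identity yields
\[
\nu_k\le4\sum_{n=0}^{N-1}|\langle\varphi_k,V_\zeta^n\psi\rangle|^2
=4\sum_{n=1}^{N}|\langle\varphi_k,V_\zeta^n\varphi_1\rangle|^2 .
\]
Multiply by $k^2$ and sum over $k$.
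\end{proof}

\subsection{Rational $\beta$}
In this case a fixed part of the state is never absorbed.

\begin{Lemma}\label{RationalLemma}
For each rational $\beta$ there is $p>0$ such that $s_N(\beta)\ge pN$ for all $N$.
\end{Lemma}

\begin{proof}
Telescoping the first identity in \eqref{Loss} and using $u_1=f$, we get
\[
\|T^n\psi\|^2=1-\sum_{j<n}|\langle\varphi_1,T^j\psi\rangle|^2\ge1-\int|f|^2dm=:p\ge0 .
\]
Suppose that $p=0$, that is, $|f|=|w|=1$ a.e.\ on $\T$. With $h(z)=1-rw(qz)$, we then have $r-w(qz)=-w(qz)\overline{h(z)}$, and \eqref{Schur} becomes
\[
\frac{f(z)}{f(qz)}=-qz\,\frac{\overline{h(z)}}{h(z)}\qquad\text{a.e.\ on }\T .
\]
Choose $d\ge1$ with $q^d=1$, and multiply these identities at $z,qz,\ldots,q^{d-1}z$. The left sides cancel. With $H(z)=\prod_{j=0}^{d-1}h(q^jz)$ and a constant $\kappa\in\T$, we obtain $1=\kappa z^d\,\overline{H}/H$, or
\[
\frac{\kappa z^d}{H(z)^2}=\frac1{|H(z)|^2}>0\qquad\text{a.e.\ on }\T .
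\]
But $|h|\ge1-r$, so the left side is a bounded analytic function on $\D$ that vanishes at $0$. Its mean on $\T$ is zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{MainTheorem}(ii)}
The vector $T^n\psi$ has finite support and its coordinates are polynomials in $q$, so $s_N$ is continuous in $\beta$. Hence the sets
\[
G_j=\bigcup_{N\ge1}\Big\{\beta\in\R:\ s_N(\beta)^3>32j\sum_{n=1}^NF(n)\Big\},\qquad j\in\N^*,
\]
are open. Each contains $\Q$, by Lemma~\ref{RationalLemma} and because $\sum_{n=1}^NF(n)=o(N^3)$. By Baire's theorem, $G=\big(\bigcap_jG_j\big)\setminus\Q$ is a dense $G_\delta$ set.

Let $\beta\in G$ and $\zeta\in\T$. For every $j$, Lemma~\ref{TransportLemma} provides an $n$ with $\|XV_\zeta^n\varphi_1\|^2>jF(n)$. So the sequence of finite numbers $\|XV_\zeta^n\varphi_1\|^2/F(n)$ is unbounded. By \eqref{Reduction}, this is the assertion for all $\theta$ and $\lambda$. \qed

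\end{document}
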